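\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof of Lavaurs-type renormalization]{A Short Proof of Lavaurs-Type Renormalization for Parabolic Germs of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boc Thaler's renormalization theorem for a class of holomorphic maps of $\C^2$ with 2-jet $(z-z^2,w+w^2+bz^2)$, $b>1/4$, including the explicit value of the phase. We compare an orbit with one explicit real solution of a Riccati equation. This yields two functions that are constant along the orbit up to a summable error, and the theorem follows by evaluating them at its two ends. The only result from dynamics that we use is the existence of Fatou coordinates in one variable.
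\end{abstract}

\maketitle

\section{Introduction}

A holomorphic germ $w\mapsto w+w^2+O(w^3)$ has an attracting and a repelling petal, and on each of them a \emph{Fatou coordinate} conjugates it to a translation. After a suitable small perturbation, orbits that used to converge to the origin travel slowly from the first petal to the second, through a region known as the \emph{eggbeater}. Lavaurs' theorem says that in the limit this passage is a translation from one Fatou coordinate to the other. This is the starting point of the theory of \emph{parabolic implosion}, see \cite{Lav,Dou,Shi}.

In two variables, the perturbation can be supplied by the dynamics of the other coordinate. Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} used this to construct polynomial maps with wandering Fatou components. Astorg and Boc Thaler \cite{ABT} found a new kind of limit for skew-products whose 2-jet at the origin is
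$$(z,w)\mapsto(z-z^2,\,w+w^2+bz^2),\qquad b>\tfrac14,$$
and Boc Thaler \cite{BT} extended their theorem to maps that are not skew-products. Related non-autonomous problems in one variable are studied in \cite{Viv,HSV,AB}.

The proofs in \cite{ABDPR,ABT,BT,AB} all rest on approximate Fatou coordinates. In \cite{BT}, such a coordinate is built from two of Hakim's parabolic curves and then corrected by a solution of a linear partial differential equation. It is matched with the true Fatou coordinates about $n^\nu$ steps from each end of the orbit, where $\frac12<\nu<\frac23$, and the phase is extracted with the Euler--Maclaurin formula. Our purpose is to prove the main theorem of \cite{BT} without any of these steps.

\subsection{Statement of results}

As in \cite{BT}, we consider holomorphic maps $P=(p,q):\C^2\to\C^2$ of the form
\begin{equation}\label{map}
\left\{
\begin{array}{l}
p(z,w)= z-z^2+a_{3,0} z^3 +a_{2,1}z^2w+O(z^4,z^2w^2,z^3w), \\
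q(z,w)= w+w^2+bz^2+b_{0,3} w^3+b_{3,0} z^3+O(\|(z,w)\|^4).
\end{array}
\right.
\end{equation}

{\bf Notation:} {\it We put $p_0:=p(\cdot,0)$ and $q_0:=q(0,\cdot)$, and define the entire function $g(w)=a_{2,1}w+O(w^2)$ by $p(z,w)=p_0(z)+g(w)z^2+O(z^3w)$. The parabolic basins of $p_0$ and $q_0$ are $\bcal_{p_0}$ and $\bcal_{q_0}$, their incoming Fatou coordinates are $\phi^\iota_{p_0}$ and $\phi^\iota_{q_0}$, and $\psi^o_{q_0}$ is the outgoing Fatou parametrization of $q_0$. The normalizations are recalled in Section \ref{sec:fatou}.}
\medskip

For $w\in\bcal_{q_0}$ let
\begin{equation}\label{theta}
\theta(w):=\lim_{k\to\infty}\Big(\sum_{j=0}^{k-1}g(q_0^j(w))+a_{2,1}\ln k\Big).
\end{equation}

\begin{defi}[\cite{ABT,BT}]
For $\alpha,\sigma\in\C$, the generalized Lavaurs map is given on $\bcal_{p_0}\times\bcal_{q_0}$ by
$$\lcal(\alpha,\sigma;z,w):=\psi^o_{q_0}\big(\alpha\phi^\iota_{q_0}(w)+(1-\alpha)\phi^\iota_{p_0}(z)+(\alpha-1)\theta(w)+\sigma\big).$$
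\end{defi}

Assume from now on that $b>\frac14$, and set
$$c:=\frac{\sqrt{4b-1}}{2},\qquad \alpha_0:=e^{\pi/c},\qquad \beta_0:=(b_{0,3}-a_{3,0}+a_{2,1})(\alpha_0-1),\qquad \mu:=a_{2,1}+b_{0,3}-1,$$
\begin{multline}\label{Gamma}
\Gamma:=(\alpha_0-1)\left(\frac{a_{3,0}-b_{0,3}+b_{3,0}-a_{2,1}}{2b}+a_{3,0}-a_{2,1}+\frac{1-b_{0,3}}{2}+\mu\ln c\right)\\
+\frac{\pi}{c}\left(b_{0,3}-a_{3,0}+\frac{a_{2,1}}{2}\right)-\alpha_0\,\mu\int_0^{\pi/c}e^{-u}\ln\sin(cu)\,du .
\end{multline}
The result that we prove is \cite[Theorem 1.3]{BT}, with the same constant $\Gamma$.

\begin{thm}[Boc Thaler]\label{th:main}
Let $P$ be of the form \eqref{map}, with $b>\frac14$ and $\beta_0\in\R$, and let $h$ be holomorphic on $\bcal_{p_0}\times\bcal_{q_0}$. Denote by $M_n$ and $\rho_n$ the integer and fractional parts of $(\alpha_0-1)n+\beta_0\ln n$. Then, as $n\to\infty$,
\begin{multline*}
P^{M_n}\left(p_0^n(z)+\frac{h(z,w)}{n^2}+o\Big(\frac1{n^2}\Big),\,w\right)\\
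=\Big(p_0^{M_n+n}(z),\ \lcal\big(\alpha_0,\Gamma-\rho_n+(\alpha_0-1)h(z,w);z,w\big)\Big)+o(1),
\end{multline*}
where the error terms are uniform on compact subsets of $\bcal_{p_0}\times\bcal_{q_0}$.
\end{thm}

It is easier to prescribe the number of iterates first and to adapt the starting point to it. This leads to the following version, which needs no assumption on $\beta_0$.

\begin{thm}\label{th:passage}
Let $P$ be of the form \eqref{map}, with $b>\frac14$. For a positive integer $M$ put $\tau:=M/(\alpha_0-1)$. Then
$$\lim_{M\to\infty}P^M\left(\frac{1}{\tau-\mu\ln\tau+\sigma},\,w\right)=\Big(0,\ \psi^o_{q_0}\big(\alpha_0\phi^\iota_{q_0}(w)+(1-\alpha_0)(\sigma-\theta(w))+\Gamma\big)\Big),$$
uniformly for $(\sigma,w)$ in compact subsets of $\C\times\bcal_{q_0}$.
\end{thm}

Let us describe the idea. The system $\dot z=-z^2$, $\dot w=w^2+bz^2$ has an explicit real solution $(1/t,y(t))$ in which $y$ runs from $-\infty$ to $+\infty$ as $t$ runs from $\tau$ to $\alpha_0\tau=\tau+M$. The variational equation along this solution has two explicit first integrals. After a correction for the cubic terms, they become functions $U$ and $V$ that change by $O(d^{-2}\ln^2d)$ under one step of $P$, where $d$ is the number of steps to the nearer end of the orbit. This is Proposition \ref{prop:step}, which is proved by Taylor expansion. Since the error is summable in $d$, it is enough to remove a \emph{fixed} number $k$ of steps at each end, and these steps are controlled by the continuity of $P^k$.

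Several ingredients have precedents. The linearization of a Riccati equation and variation of constants are classical. For M\"obius maps, Vivas \cite{Viv} and Huneycutt, Sandberg-Clark and Vivas \cite{HSV} use a discrete counterpart, in which a three-term recurrence is compared with an explicit solution. The function $y$ and the logarithmic terms in $U$ occur as leading terms in \cite[Sections 3 and 4.2]{BT}. The weight $f^2$ below is the analogue of the weight $\sin^2$ in the phase formula of Astorg and Bianchi \cite{AB}. The division of the orbit into three stages follows \cite{ABDPR,ABT,BT}. None of the estimates on the passage through the eggbeater from these papers is used.

\section{Fatou coordinates}\label{sec:fatou}

We abbreviate
$$\alpha:=\alpha_0,\qquad a:=a_{2,1},\qquad A:=1-a_{3,0},\qquad \kappa:=b_{0,3}-1,\qquad\lambda:=\frac{b+b_{3,0}}{2b},$$
so that $\mu=a+\kappa$ and $\beta_0=(\alpha-1)(A+\mu)$. Inverting the first line of \eqref{map} gives
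\begin{align}
\frac1{p(z,w)}&=\frac1z+1-g(w)+O(z)&&\text{as $z\to0$, locally uniformly in $w\in\C$},\label{p1}\\
\frac1{p(z,w)}&=\frac1z+1+Az-aw+O(\|(z,w)\|^2)&&\text{as $(z,w)\to(0,0)$}.\label{p2}
\end{align}

We use the following classical facts, see \cite[Appendix A]{ABDPR} or \cite[Section 2.1]{AB}. There are holomorphic functions $\phi^\iota_{p_0}$ on $\bcal_{p_0}$, $\phi^\iota_{q_0}$ on $\bcal_{q_0}$, and $\phi^o_{q_0}$ on a repelling petal of $q_0$, which increase by $1$ under the corresponding map and satisfy
\begin{gather*}
\phi^\iota_{p_0}(z)=\frac1z+A\log z+o(1),\\
\phi^\iota_{q_0}(w)=-\frac1w-\kappa\log(-w)+o(1),\qquad \phi^o_{q_0}(w)=-\frac1w-\kappa\log w+o(1)
\end{gather*}
as the variable tends to $0$ along the axis of the petal, or in a small sector around it. The inverse of $\phi^o_{q_0}$ extends to an entire function $\psi^o_{q_0}$ with $\psi^o_{q_0}(\zeta+1)=q_0(\psi^o_{q_0}(\zeta))$. Consequently, as $k\to\infty$,
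\begin{gather}
\frac1{p_0^k(z)}=k+A\ln k+\phi^\iota_{p_0}(z)+o(1),\label{fp}\\
q_0^k(w)=-\frac1k+\frac{\phi^\iota_{q_0}(w)-\kappa\ln k+o(1)}{k^2},\label{fin}\\
q_0^k\Big(\frac1k+\frac{\zeta-\kappa\ln k}{k^2}\Big)=\psi^o_{q_0}(\zeta)+o(1),\label{fout}
\end{gather}
locally uniformly in $z\in\bcal_{p_0}$, $w\in\bcal_{q_0}$ and $\zeta\in\C$. For \eqref{fout}, note that $\phi^o_{q_0}$ takes the value $\zeta-k+o(1)$ at the point in parentheses. By \eqref{fin}, the limit \eqref{theta} exists locally uniformly.

\section{The error functions}\label{sec:err}

In this section we define $U$ and $V$ and estimate their change under one step of $P$.

\begin{defi}
For $x\in[1,\alpha]$ let
\begin{gather*}
F(x):=\frac{\sqrt x}{c}\sin(c\ln x),\qquad H(x):=F'(x)^2+\frac{bF(x)^2}{x^2},\\
G(x):=\int_1^x\Big(H'(s)\big(A\ln s+\mu\ln F(s)-\lambda\big)-b_{0,3}F'(s)F''(s)\Big)\,ds .
\end{gather*}
\end{defi}

Since $b=c^2+\frac14$, we have $F''=-bF/x^2$, and hence $H'=-2bF^2/x^3$. The function $F$ is positive on $(1,\alpha)$ and has simple zeros at the endpoints, with
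$$F'(1)=1,\qquad F'(\alpha)=-\alpha^{-1/2},\qquad H(1)=1,\qquad H(\alpha)=\alpha^{-1}.$$
As $F^2\ln F$ is of class $C^1$ on $[1,\alpha]$, the function $G$ is of class $C^2$ there. We put
\begin{equation}\label{Gamma0}
\Gamma_0:=\alpha G(\alpha)+\frac\kappa2\ln\alpha .
\end{equation}
We will prove both theorems with $\Gamma_0$ in place of $\Gamma$, and check at the end that $\Gamma_0=\Gamma$.

\begin{defi}
Let $\tau=M/(\alpha-1)$. For $t\in(\tau,\alpha\tau)$ let
$$x:=\frac t\tau,\qquad f(t):=\tau F(x),\qquad y(t):=-\frac{\dot f(t)}{f(t)},\qquad d(t):=\min(t-\tau,\alpha\tau-t).$$
A dot denotes $d/dt$, and $F$, $H$, $G$ are evaluated at $x=t/\tau$.
\end{defi}

The equations for $F''$ and $H'$ become
\begin{equation}\label{ode}
\ddot f=-\frac{bf}{t^2},\qquad \dot y=y^2+\frac b{t^2},\qquad H=f^2\Big(y^2+\frac b{t^2}\Big),\qquad \dot H=-\frac{2bf^2}{t^3}.
\end{equation}
We have $F(x)\asymp\min(x-1,\alpha-x)$, $\dot f=F'=O(1)$ and $d=O(\tau)$. Therefore, for $d\ge2$ and with constants independent of $M$,
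\begin{equation}\label{sizes}
f\asymp d,\qquad y^{(m)}=O(d^{-m-1})\quad(0\le m\le3),\qquad \dot H=O(d^{-1}),\qquad \ddot H,\ \ddot G=O(d^{-2}).
\end{equation}
The bounds on the derivatives of $y$ follow from $y=O(1/d)$ and the Riccati equation in \eqref{ode}. Finally, the boundary values of $F$ give, for fixed $k\geq1$ and $M\to\infty$,
\begin{align}
(x,f,y,H,G)&\to\big(1,\ k,\ -1/k,\ 1,\ 0\big)&&\text{at }t=\tau+k,\label{left}\\
(x,f,y,H,G)&\to\big(\alpha,\ k/\sqrt\alpha,\ 1/k,\ 1/\alpha,\ G(\alpha)\big)&&\text{at }t=\alpha\tau-k.\label{right}
\end{align}

\begin{defi}\label{def:UV}
For $t\in(\tau,\alpha\tau)$ and $(z,w)\in\C^*\times\C$ let
\begin{align*}
\xi&:=\frac1z-t, & U&:=\xi+\mu\ln\tau-A\ln x-a\ln f,\\
D&:=f^2\,(w-y), & V&:=D+\kappa H\ln f-HU-G .
\end{align*}
\end{defi}

The functions $\xi$ and $D$ measure the deviation from $(1/t,y(t))$. For the flow in the introduction they satisfy $\dot\xi=0$ and, to first order, $\dot D=\dot H\xi$. So $\xi$ and $D-H\xi$ are the two first integrals mentioned there.

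For a function of $(t,z,w)$, we denote by $\Delta$ its increment when $(t,z,w)$ is replaced by $(t+1,P(z,w))$.

\begin{prop}[Almost invariance]\label{prop:step}
For every $B>0$ there are $C>0$ and $d_0\geq3$, independent of $M$, with the following property. If $d=d(t)\ge d_0$ and $|U|,|V|\le B$ at $(t,z,w)$, then $p(z,w)\ne0$ and
$$|\Delta U|,\ |\Delta V|\le C\,\frac{\ln^2d}{d^2}.$$
\end{prop}

\begin{proof}
Put $\eps:=d^{-2}\ln^2d$. All constants depend only on $P$ and $B$, and the bounds \eqref{sizes} hold throughout $[t,t+1]$. Since $d=O(\tau)$, we have $\tau^{-m}\ln^l\tau=O(d^{-m}\ln^ld)$ for fixed $m,l\ge1$, and $\tau$ is large when $d_0$ is.

The hypothesis gives $\xi=O(\ln\tau)$ and $D=O(\ln d)$. Hence
\begin{equation}\label{zw}
z=\frac1t-\frac\xi{t^2}+O\Big(\frac{\ln^2\tau}{\tau^3}\Big),\qquad w=y+\frac D{f^2},\qquad \frac D{f^2}=O\Big(\frac{\ln d}{d^2}\Big).
\end{equation}
In particular $z,w=O(1/d)$, so $p(z,w)\neq0$ if $d_0$ is large.
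\medskip

{\bf The function $U$.} By \eqref{p2} and \eqref{zw},
$$\Delta\xi=\frac At-ay+O(\eps).$$
The function $A\ln x+a\ln f$ has derivative $A/t-ay$ and second derivative $O(d^{-2})$. Thus $\Delta U=O(\eps)$.
\medskip

{\bf The function $V$.} We substitute \eqref{zw} into \eqref{map}, and we expand $y(t+1)$ using $\frac12\ddot y=y^3+by/t^2-b/t^3$:
\begin{align*}
q(z,w)&=y+y^2+\frac b{t^2}+(1+2y)\frac D{f^2}+b_{0,3}y^3+\frac{b_{3,0}-2b\xi}{t^3}+O\Big(\frac\eps{d^2}\Big),\\
y(t+1)&=y+y^2+\frac b{t^2}+y^3+\frac{by}{t^2}-\frac b{t^3}+O\Big(\frac1{d^4}\Big).
\end{align*}
Subtracting, we get
$$q(z,w)-y(t+1)=(1+2y)\frac D{f^2}+S+O\Big(\frac\eps{d^2}\Big),\qquad S:=\kappa y^3-\frac{by}{t^2}-\frac{2b(\xi-\lambda)}{t^3},$$
and $S=O(d^{-3}\ln d)$. Now multiply by $f(t+1)^2=f^2\,(1-2y+O(d^{-2}))$. Since $(1-2y)(1+2y)=1+O(d^{-2})$, this gives $\Delta D=f^2S+O(\eps)$. By \eqref{ode} we have $bf^2y/t^2=\dot f\ddot f$ and $f^2y^3=Hy-\dot f\ddot f$. Therefore
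$$\Delta D=\kappa Hy-b_{0,3}\dot f\ddot f+\dot H(\xi-\lambda)+O(\eps).$$
For the other three terms of $V$, Taylor's formula, \eqref{sizes} and $\Delta U=O(\eps)$ give
\begin{align*}
\Delta(\kappa H\ln f)&=\kappa\dot H\ln f-\kappa Hy+O(\eps),\\
\Delta(HU)&=\dot HU+O(\eps),\\
\Delta G&=\dot H\,(A\ln x+\mu\ln F-\lambda)-b_{0,3}\dot f\ddot f+O(\eps).
\end{align*}
Combining the last four equations, we obtain
$$\Delta V=\dot H\,\big(\xi+\kappa\ln f-U-A\ln x-\mu\ln F\big)+O(\eps).$$
The expression in parentheses is zero, by the definition of $U$ and because $\ln f=\ln\tau+\ln F$ and $\mu=a+\kappa$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

{\bf Choice of compact set:} Fix a compact set $K\subset\C\times\bcal_{q_0}$. For $(\sigma,w)\in K$ put
$$U^*:=\sigma-\theta(w),\qquad V^*:=\phi^\iota_{q_0}(w)-U^*,\qquad \zeta^*:=\alpha V^*+U^*+\Gamma_0 .$$
Thus $\zeta^*=\alpha\phi^\iota_{q_0}(w)+(1-\alpha)(\sigma-\theta(w))+\Gamma_0$.
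\medskip

{\bf Notation:} Let $(z_0,w_0):=\big((\tau-\mu\ln\tau+\sigma)^{-1},w\big)$ and $(z_j,w_j):=P^j(z_0,w_0)$. For $0<j<M$, let $U_j$ and $V_j$ be the values of $U$ and $V$ at $(\tau+j,z_j,w_j)$. Note that $d(\tau+j)=\min(j,M-j)$.

We let $M\to\infty$ with an integer $k$ fixed, and afterwards let $k\to\infty$. In the first three subsections, $o(1)$ denotes a quantity that tends to $0$ uniformly on $K$ as $M\to\infty$, for each fixed $k$. We write $o_*(1)$ for a quantity $E$ such that
$$\lim_{k\to\infty}\ \limsup_{M\to\infty}\ \sup_K|E|=0 .$$

\subsection{Entering the eggbeater}

\begin{lem}\label{lem:enter}
We have $U_k=U^*+o_*(1)$ and $V_k=V^*+o_*(1)$.
\end{lem}

\begin{proof}
Since $z_0=o(1)$ and $P(0,w)=(0,q_0(w))$, continuity gives $z_j=o(1)$ and $w_j=q_0^j(w)+o(1)$ for $j\le k$. By \eqref{p1}, these $z_j$ are non-zero for large $M$, and
$$\frac1{z_k}=\tau-\mu\ln\tau+\sigma+k-\sum_{j=0}^{k-1}g(q_0^j(w))+o(1).$$
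Inserting this and \eqref{left} into Definition \ref{def:UV}, we find
\begin{align*}
U_k&=\sigma-\sum_{j=0}^{k-1}g(q_0^j(w))-a\ln k+o(1),\\
U_k+V_k&=k^2\Big(q_0^k(w)+\frac1k\Big)+\kappa\ln k+o(1).
\end{align*}
The lemma now follows from \eqref{theta} and \eqref{fin}.
\end{proof}

\subsection{Passing through the eggbeater}

\begin{lem}\label{lem:pass}
We have $U_{M-k}=U^*+o_*(1)$ and $V_{M-k}=V^*+o_*(1)$.
\end{lem}

\begin{proof}
Let $B:=2+\max_K\max(|U^*|,|V^*|)$, and let $C$ and $d_0$ be given by Proposition \ref{prop:step}. Put
$$\eta_k:=2C\sum_{m\ge k}\frac{\ln^2m}{m^2}.$$
For every sufficiently large $k$ we have $k\geq d_0$ and $\eta_k\le1$. By Lemma \ref{lem:enter}, we also have $|U_k|,|V_k|\le B-1$ once $M$ is large in terms of $k$.

We claim that $z_j\neq 0$ and $|U_j-U_k|,|V_j-V_k|\le\eta_k$ for $k\le j\le M-k$. If this holds at all times from $k$ to $j-1$, then $|U|,|V|\le B$ at those times, so Proposition \ref{prop:step} applies to each step up to time $j$. As $d$ takes each integer value $m\ge k$ at most twice, the increments add up to at most $\eta_k$ in modulus. This proves the claim by induction. Since $\eta_k\to0$, we conclude by Lemma \ref{lem:enter}.
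\end{proof}

\subsection{Exiting the eggbeater}

\begin{lem}\label{lem:exit}
We have $(z_M,w_M)\to(0,\psi^o_{q_0}(\zeta^*))$ as $M\to\infty$, uniformly on $K$.
\end{lem}

\begin{proof}
Let $k$ be large, so that $U_{M-k}$ and $V_{M-k}$ stay bounded as $M\to\infty$. At time $t=\alpha\tau-k$, Definition \ref{def:UV} gives $1/z_{M-k}=t+O(\ln\tau)$, so $z_{M-k}=o(1)$. Together with \eqref{right}, it also gives
\begin{align*}
w_{M-k}&=y+\frac{V_{M-k}+HU_{M-k}+G-\kappa H\ln f}{f^2}\\
&=\frac1k+\frac{\alpha V_{M-k}+U_{M-k}+\alpha G(\alpha)+\frac\kappa2\ln\alpha-\kappa\ln k+o(1)}{k^2}.
\end{align*}
By Lemma \ref{lem:pass} and \eqref{Gamma0}, this means that
\begin{equation}\label{wout}
w_{M-k}=\frac1k+\frac{\zeta^*+o_*(1)-\kappa\ln k}{k^2}.
\end{equation}
The continuity of $P^k$ and the locally uniform estimate \eqref{fout} now yield
$$(z_M,w_M)=\big(0,q_0^k(w_{M-k})\big)+o(1)=\big(0,\psi^o_{q_0}(\zeta^*)\big)+o_*(1).$$
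Neither $(z_M,w_M)$ nor $\zeta^*$ depends on $k$, so the lemma follows.
\end{proof}

\subsection{Conclusion}

Lemma \ref{lem:exit} is Theorem \ref{th:passage} with the constant $\Gamma_0$, which visibly depends only on $a_{3,0},a_{2,1},b,b_{0,3},b_{3,0}$. It remains to deduce Theorem \ref{th:main} and to evaluate the constant.

\begin{proof}[Proof of Theorem \ref{th:main}, with the constant $\Gamma_0$]
Let $z_0:=p_0^n(z)+h(z,w)/n^2+o(1/n^2)$ and $M:=M_n$. By \eqref{fp} and the definition of $M_n$,
$$\frac1{z_0}=n+A\ln n+\phi^\iota_{p_0}(z)-h(z,w)+o(1),\qquad \tau=n+(A+\mu)\ln n-\frac{\rho_n}{\alpha-1}.$$
Since $\ln\tau=\ln n+o(1)$, we have $1/z_0=\tau-\mu\ln\tau+\sigma$ with
$$\sigma=\phi^\iota_{p_0}(z)-h(z,w)+\frac{\rho_n}{\alpha-1}+o(1).$$
This is bounded when $(z,w)$ ranges over a compact subset of $\bcal_{p_0}\times\bcal_{q_0}$. So Lemma \ref{lem:exit} applies, with
$$\zeta^*=\alpha\phi^\iota_{q_0}(w)+(1-\alpha)\phi^\iota_{p_0}(z)+(\alpha-1)\theta(w)+\Gamma_0-\rho_n+(\alpha-1)h(z,w)+o(1).$$
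The theorem follows, because $\psi^o_{q_0}$ is uniformly continuous on compact sets and $p_0^{M_n+n}(z)\to0$ locally uniformly.
\end{proof}

\begin{lem}
We have $\Gamma_0=\Gamma$.
\end{lem}

\begin{proof}
Integrals in $x$ are taken over $[1,\alpha]$. We put $\omega:=1-1/\alpha$ and $I:=\int_0^{\pi/c}e^{-u}\ln\sin(cu)\,du$. The boundary values of $H$ and $F'$ give $\int H'\,dx=-\omega$ and $\int F'F''\,dx=-\omega/2$.

The function $xH-FF'$ has derivative $0$ and equals $1$ at $x=1$, so $H=(1+FF')/x$. Hence $H/x=x^{-2}-F'F''/b$, and
$$L:=\int\frac Hx\,dx=\omega\Big(1+\frac1{2b}\Big),\qquad \int H'\ln x\,dx=\frac{\ln\alpha}\alpha-L .$$
Next, we write $H'=-x^{-2}+(FF'/x)'$ and integrate the second term by parts:
$$\int H'\ln F\,dx=-\int\frac{\ln F}{x^2}\,dx-\int\frac{F'^2}{x}\,dx .$$
The substitution $x=e^u$ shows that the first integral on the right is $\frac\omega2-\frac{\ln\alpha}{2\alpha}-\omega\ln c+I$. The second is $L-\frac\omega2$, because $F'^2/x=H/x+H'/2$. Thus
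$$\int H'\ln F\,dx=\frac{\ln\alpha}{2\alpha}+\omega\ln c-L-I .$$
Inserting these values into \eqref{Gamma0}, we get
$$\Gamma_0=(\alpha-1)\Big(\lambda+\frac{b_{0,3}}2-(A+\mu)\Big(1+\frac1{2b}\Big)+\mu\ln c\Big)+\Big(A+\frac{\mu+\kappa}2\Big)\ln\alpha-\alpha\mu I .$$
This is \eqref{Gamma}, since $A+\mu=b_{0,3}-a_{3,0}+a_{2,1}$ and $\ln\alpha=\pi/c$.
\end{proof}

This completes the proofs of Theorems \ref{th:main} and \ref{th:passage}.

\section{The first coordinate}

In Theorem \ref{th:main}, the statement about the first coordinate says only that it tends to $0$. A finer estimate is needed in order to iterate the theorem, see \cite[Section 5]{BT}. We show that the function $U$ provides one. Since $\psi^o_{q_0}(\zeta-j)=1/j+O(j^{-2}\ln j)$, the limit
$$\theta^o(\zeta):=\lim_{k\to\infty}\Big(\sum_{j=1}^kg\big(\psi^o_{q_0}(\zeta-j)\big)-a\ln k\Big)$$
exists locally uniformly on $\C$.

\begin{prop}
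With the notation of Section \ref{sec:proof}, uniformly on $K$ as $M\to\infty$,
$$\frac1{z_M}=\frac1{z_0}+M+\Big(A-\frac a2\Big)\ln\alpha-\theta(w)-\theta^o(\zeta^*)+o(1).$$
\end{prop}

\begin{proof}
By \eqref{wout}, we have $w_{M-k}=\psi^o_{q_0}(\zeta-k)$ with $\zeta=\zeta^*+o_*(1)$. Hence $w_{M-j}=\psi^o_{q_0}(\zeta-j)+o(1)$ for $1\le j\le k$, and \eqref{p1} gives
$$\frac1{z_M}=\frac1{z_{M-k}}+k-a\ln k-\theta^o(\zeta^*)+o_*(1).$$
On the other hand, Lemma \ref{lem:pass} and \eqref{right} give
$$\frac1{z_{M-k}}=\tau+M-k-\mu\ln\tau+A\ln\alpha+a\ln\frac k{\sqrt\alpha}+\sigma-\theta(w)+o_*(1).$$
We substitute the second equation into the first and note that $k$ cancels.
\end{proof}

In the setting of Theorem \ref{th:main}, this proposition and \eqref{fp} show that the first coordinate is
$$p_0^{M_n+n}(z)+\frac{h(z,w)+\theta(w)+\theta^o(\zeta^*)+a_{2,1}\frac{\pi}{2c}+o(1)}{(M_n+n)^2}.$$
A formula of this kind appears in \cite[Remark 5.3]{BT}. When $g\equiv0$, the numerator reduces to $h(z,w)+o(1)$.

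\end{document}
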